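\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\operatorname{P.V.}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
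\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{\bfseries Serrin's Theorem Fails for Higher-Order Fractional Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<s\le1$, a bounded smooth domain in which the overdetermined problem
\[
\begin{cases}
(-\Delta)^s u=1 & \text{in }\Omega,\\
u=0 & \text{in }\R^N\setminus\Omega,\\
u/\delta^s=\text{constant} & \text{on }\partial\Omega
\end{cases}
\]
has a solution is a ball. We show that this rigidity breaks down immediately
above $s=1$. For every $s>1$ close to $1$ we construct a positive solution in a
dumbbell-shaped planar domain bounded by a real-analytic Jordan curve. For
every $s\in(1,2)$ and every $N\ge2$ we construct solutions, with or without an
interior pole, on the union of a ball and a concentric shell. The phenomenon is
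nonlocal: we also prove that, for every integer $s$, discs are the only bounded
smooth planar domains carrying a solution.
\end{abstract}

\section{Introduction and main results}
\label{sec:introduction}

Serrin \cite{Serrin} proved that balls are the only bounded smooth domains
whose torsion function has constant normal derivative. His argument rests on
moving planes. Weinberger \cite{Weinberger} found a second one, which combines
a subharmonic auxiliary function with an integral identity.

The same question can be asked for every positive power of the Laplacian. Given
$s>0$ and a bounded smooth open set $\Omega\subset\R^N$, let
$\delta(x):=\dist(x,\R^N\setminus\Omega)$ and consider
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^s u=1 & \text{in }\Omega,\\
u=0 & \text{in }\R^N\setminus\Omega,\\
u/\delta^s=q & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $q$ is a constant. The first two lines have a unique solution in
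$H^s(\R^N)$, the torsion function, and $u/\delta^s$ is smooth up to the
boundary \cite{Grubb}. Its trace is, up to sign, the fractional normal
derivative. Every ball carries a solution of \eqref{eq:main}, for every $s>0$.

For $0<s<1$, Fall and Jarohs \cite{FallJarohs} proved that there are no other
smooth examples, even among disconnected sets. The case $N=2$, $s=1/2$ had been
treated by Dalibard and G\'erard-Varet \cite{DGV}. Exterior and annular sets
were considered in \cite{SoaveValdinoci}, and stability in \cite{DPTV}.
Recently Baratta \cite{Baratta} showed that the conclusion survives a
non-removable interior pole, and classified the corresponding singular torsion
functions. These results rely on maximum principles.

For $s>1$ the maximum principle is lost, see Abatangelo, Jarohs and Salda\~na
\cite{AJS}, and much less is known. When $s$ is an integer, \eqref{eq:main} is
the clamped polyharmonic problem with constant $s$-th normal derivative.
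Bennett \cite{Bennett} proved rigidity for $s=2$, and Payne and Schaefer
\cite{PayneSchaefer} gave a proof by duality. The case $s=3$ is the
Payne--Schaefer conjecture. It is known in the plane, and in higher dimensions
under an additional hypothesis; see Xia \cite{Xia} and the references therein.
We know of no earlier result for noninteger $s>1$ or for integers $s\ge4$.

All these results suggest that Serrin's theorem holds in every order. The
purpose of this paper is to show that it does not. Our first main result says
that it fails as soon as $s$ exceeds $1$, even for positive solutions in simply
connected analytic domains.

\begin{theorem}\label{thm:main}
There exist $s_0>1$ and $C>0$ with the following property. For every
$s\in(1,s_0)$ there is a domain $\Omega_s\subset\R^2$, bounded by a
real-analytic Jordan curve, in which \eqref{eq:main} has a solution
$u\in H^s(\R^2)$ with $u>0$ in $\Omega_s$ and $q>0$, and which is not a disc.

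The domain $\Omega_s$ is symmetric about both axes and meets $\{x_1=0\}$ in a
segment of length between $(s-1)/C$ and $C(s-1)$. As $s\to1^+$, it converges in
measure to the union of the tangent discs $D_\pm:=B_1(\pm e_1)$.
\end{theorem}

\paragraph{Role of the sign of the kernel.}
At $s=1$, two tangent discs form a singular solution of \eqref{eq:main}.
Opening a neck of width $\rho$ between them creates a tension of order $\rho$,
which nothing compensates. For $s\neq1$ the discs also interact at a distance,
with a force of order $|s-1|$. The kernel of $(-\Delta)^s$ changes sign at
$s=1$, so this force is attractive for $s<1$ and repulsive for $1<s<2$. In the
second case it can balance the tension.

If disconnected sets are admitted, as they are in \cite{FallJarohs,Baratta},
the same repulsion gives counterexamples in all dimensions and on the whole
interval between the theorems of Serrin and Bennett. A pole may be included.

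\begin{theorem}\label{thm:radial}
Let $N\ge2$ and $1<s<2$. There exist $0<a<b<R$ such that \eqref{eq:main} has a
solution $u\in H^s(\R^N)$, with $q>0$, in
\[
\Omega=B_a\cup\bigl(B_R\setminus\overline{B_b}\bigr).
\]
Moreover, for every sufficiently small $k>0$ there is a set of this form and a
function $u\in L^1(\R^N)\cap C(\R^N\setminus\{0\})$ which satisfies
$(-\Delta)^su=1+k\delta_0$ in $\mathcal D'(\Omega)$ and the last two lines of
\eqref{eq:main}, with $q>0$.
\end{theorem}

Our last result shows that, in the plane, the loss of the maximum principle
alone does not destroy rigidity. It is new for $s\ge4$.

\begin{theorem}\label{thm:integer}
Let $s$ be a positive integer and let $\Omega\subset\R^2$ be a bounded smooth
connected open set. If \eqref{eq:main} has a solution, then $\Omega$ is a disc.
\end{theorem}

Thus the set of exponents for which Serrin's theorem holds in the plane
contains $(0,1]\cup\mathbb N$ and omits $(1,s_0)$. We do not obtain connected
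examples when $N\ge3$ or when $s$ is far from $1$, and in
Theorem~\ref{thm:radial} we make no claim about the sign of $u$ away from the
boundary.

The picture behind Theorem~\ref{thm:main} comes from the balancing conditions
for constant mean curvature surfaces \cite{Kapouleas}. The closest
constructions we know are the double sphere of del Pino, Frank and Musso
\cite{dPFM} in the liquid drop model, where Coulomb repulsion balances a
catenoidal neck, and the water waves of D\'avila, del Pino, Musso and Wheeler
\cite{DdPMW}. As in the latter work, our neck is modelled on the hairpin domain
of Hauswirth, H\'elein and Pacard \cite{HHP}. The difficulty specific to
\eqref{eq:main} is that the small parameter changes the order of the operator
and the boundary behavior of its solutions. We overcome it by pulling the
equation back to the unit disc with a conformal map. The operator becomes
$(-\Delta)^s$ plus an explicit remainder carrying a factor $s-1$, and all
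estimates can then be read off from Boggio's formula.

Section~\ref{sec:preliminaries} collects the preliminary material and
introduces the approximate domains. Section~\ref{sec:quotient} estimates the
boundary quotient uniformly in the width of the neck. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:gluing}. Sections~\ref{sec:radial}
and~\ref{sec:integer}, which are independent of that construction, contain the
proofs of Theorems~\ref{thm:radial} and~\ref{thm:integer}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Fractional Laplacian and weak solutions}

The operator $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. For
$\phi\in C_c^\infty(\R^N)$, the value $(-\Delta)^s\phi(x)$ is holomorphic in
$\{\Re s>-N/2\}$, and
\begin{equation}\label{eq:kernel}
(-\Delta)^s\phi(x)=\kappa_{N,s}\int\frac{\phi(y)}{|x-y|^{N+2s}}\dd y,
\qquad
\kappa_{N,s}:=\frac{4^s\,\Gamma(N/2+s)}{\pi^{N/2}\,\Gamma(-s)},
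\end{equation}
whenever $\Re s<0$ or $x\notin\supp\phi$. Note that
\begin{equation}\label{eq:kappa}
\kappa_{2,1+\eps}=\tfrac4\pi\,\eps+O(\eps^2).
\end{equation}
For compactly supported $u$, the distribution $(-\Delta)^su$ is defined by
duality. The next lemma allows us to work with distributional solutions.

\begin{lemma}\label{lem:energy}
Let $1<s<2$ and let $\Omega$ be bounded and smooth. If $|u|\le C\delta^s$ in
$\R^N$ and $(-\Delta)^su=1$ in $\mathcal D'(\Omega)$, then $u\in H^s(\R^N)$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ and $r=\delta(x)$, the function $r^{-s}u(x+ry)$ is bounded by
$C(1+|y|)^s$ and has fractional Laplacian $r^s$ in $B_1$. Interior elliptic
estimates give $|\nabla u|\le C\delta^{s-1}$ and $|D^2u|\le C\delta^{s-2}$.
Fix $t$ with $s-1<t<\min\{1,s-\frac12\}$. For small $h\in\R^N$,
\[
\|\nabla u(\cdot+h)-\nabla u\|_{L^2}^2
\le C|h|^{2s-1}+C|h|^2\int_{\{\delta>2|h|\}}\delta^{2s-4}\le C|h|^{2t}.
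\]
Hence $\nabla u\in H^{s-1}(\R^N)$.
\end{proof}

\subsection{Explicit formulas in balls}

For every $s>0$, the Green function of $(-\Delta)^s$ in $B_R$ is given by
Boggio's formula \cite{AJS,DipierroGrunau}:
\begin{equation}\label{eq:boggio}
G_R(x,y)=c_{N,s}|x-y|^{2s-N}\int_0^{T}\frac{t^{s-1}\dd t}{(1+t)^{N/2}},
\qquad
T=\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2|x-y|^2},
\end{equation}
with $c_{N,s}=\Gamma(N/2)/(4^s\pi^{N/2}\Gamma(s)^2)$. Extended by zero, it
satisfies $(-\Delta)^sG_R(\cdot,y)=\delta_y$ in $\mathcal D'(B_R)$.

Section~\ref{sec:radial} also uses the following facts for $0<\sigma<1$. In a
bounded smooth open set, bounded solutions obey the comparison principle, and
solutions with bounded right-hand side and zero exterior datum are of class
$C^\sigma(\R^N)$ \cite{RosOtonSerra}. We write $\cP_Df$ for the
$\sigma$-harmonic extension to $D$ of $f|_{\R^N\setminus D}$. For $D=B_t$ and
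for $D=\R^N\setminus\overline{B_t}$, the kernel of $\cP_D$ is \cite{BGR}
\begin{equation}\label{eq:poisson}
\frac{2\sin\pi\sigma}{\pi|\mathbb S^{N-1}|}
\left|\frac{t^2-|x|^2}{t^2-|y|^2}\right|^\sigma|x-y|^{-N}.
\end{equation}
By the classical Poisson formula,
\begin{equation}\label{eq:mean}
\frac1{|\partial B_t|}\int_{\partial B_t}\frac{\dd S(y)}{|x-y|^N}
=\frac{t^{2-N}}{t^2-|x|^2}\qquad\text{for }|x|<t.
\end{equation}
The function $E_t$ below is $\sigma$-harmonic in $B_t$ \cite{Abatangelo}, and
its Kelvin transform $E_t^*$ is $\sigma$-harmonic outside $\overline{B_t}$:
\[
E_t:=\Bigl(\frac{t^2-|x|^2}{2t}\Bigr)^{\sigma-1}\mathbf 1_{\{|x|<t\}},
\qquad
E_t^*:=\Bigl(\frac t{|x|}\Bigr)^{N-2}
\Bigl(\frac{|x|^2-t^2}{2t}\Bigr)^{\sigma-1}\mathbf 1_{\{|x|>t\}}.
\]
In dimension one, $(1\pm x)(1-x^2)_+^{\sigma-1}$ is $\sigma$-harmonic in
$(-1,1)$, and in that interval \cite{Dyda}
\begin{equation}\label{eq:dyda}
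(-\partial_x^2)^\sigma\bigl[(c_0+c_1x)(1-x^2)_+^\sigma\bigr]
=\Gamma(2\sigma+1)\bigl(c_0+(2\sigma+1)c_1x\bigr).
\end{equation}

\subsection{Conformal change of variables}

Let $\D\subset\mathbb C=\R^2$ be the unit disc, $\T:=\partial\D$ and
$d(z):=1-|z|^2$. Integrals over $\D$ are taken with respect to area, and
integrals over $\T$ with respect to arc length. Let $F\in C^1(\overline\D)$ be
injective and holomorphic in $\D$, with $F'\ne0$ on $\overline\D$. Set
$\Omega:=F(\D)$ and
\[
H(z,\zeta):=\frac{F'(z)F'(\zeta)(z-\zeta)^2}{(F(z)-F(\zeta))^2}.
\]
The function $\log H$ is holomorphic and symmetric in $\D\times\D$ and vanishes
on the diagonal. Hence it vanishes there to second order, and
\begin{equation}\label{eq:H-expansion}
|H(z,\zeta)|^{1+s}-1=(1+s)\Re\bigl(a(z)(\zeta-z)^2\bigr)+O(|\zeta-z|^3).
\end{equation}
The quadratic term has zero mean on circles centered at $z$. Therefore, for
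bounded $v\in C^1(\D)$,
\[
R_Fv(z):=\kappa_{2,s}\PV\int_\D
\frac{|H(z,\zeta)|^{1+s}-1}{|z-\zeta|^{2+2s}}\,v(\zeta)\dd\zeta
\]
converges locally uniformly in $z\in\D$ and in $\{-1<\Re s<3/2\}$.

\begin{lemma}\label{lem:conformal}
Let $1<s<3/2$, let $v\in C^1(\D)$ be bounded, and define $u$ by
$u\circ F=|F'|^{s-1}v$. Extend both functions by zero. If
$(-\Delta)^sv+R_Fv=|F'|^{1+s}$ in $\mathcal D'(\D)$, then $(-\Delta)^su=1$ in
$\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\D)$ and $\tilde\phi\circ F=|F'|^{s-1}\phi$. We claim
that
\[
|F'|^{1+s}\bigl((-\Delta)^s\tilde\phi\bigr)\circ F=(-\Delta)^s\phi+R_F\phi
\qquad\text{in }\D.
\]
For $-1<s<0$ this is a change of variables in \eqref{eq:kernel}. Both sides are
holomorphic in $\{-1<\Re s<3/2\}$, so the claim follows. Since the kernel of
$R_F$ is symmetric,
\[
\int_\Omega u(-\Delta)^s\tilde\phi
=\int_\D\bigl(v(-\Delta)^s\phi+\phi R_Fv\bigr)
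=\int_\D|F'|^{1+s}\phi=\int_\Omega\tilde\phi.\qedhere
\]
\end{proof}

\subsection{The approximate domains}

\begin{assumption}\label{ass}
Until the end of Section~\ref{sec:gluing} we fix $\alpha\in(0,1/16]$ and write
\[
s=1+\eps,\qquad p=1-\rho,\qquad 0<\eps\le\rho^{1-\alpha},
\]
where $\rho>0$ is small. Positive constants $c,C$, and the required smallness
of $\rho$, depend only on $\alpha$. The norm of $C^\alpha(\T)$ is denoted by
$\|\cdot\|$.
\end{assumption}

Our model for two discs joined by a neck is the image of $\D$ under
\[
F_\rho(z):=(1-p^4)\Bigl(\frac z{1-p^2z^2}+\frac{\artanh(pz)}p\Bigr),
\qquad
F_\rho'(z)=\frac{2(1-p^4)}{(1-p^2z^2)^2}.
\]
Set $\ell(z):=|1-p^2z^2|$ and $m:=|F_\rho'|$. The function $\ell$ is
$2$-Lipschitz, and
\begin{equation}\label{eq:weights}
\ell\ge\max\{\rho,d\},\qquad
\ell\asymp\rho+\dist(\cdot,\{\pm1\}),\qquad
m\asymp\rho\,\ell^{-2}.
\end{equation}
Fix a small absolute constant $\gamma>0$ and put
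$U_z:=\D\cap B_{\gamma\ell(z)}(z)$. On $U_z$ we have $\ell\asymp\ell(z)$ and
$m\asymp m(z)$.

For $\varphi\in C^\alpha(\T)$, let $P\varphi$ be its harmonic extension and let
$\psi$ be its Schwarz integral. If $\varphi$ is real, $\psi$ is the holomorphic
function with $\Re\psi=P\varphi$ and $\psi(0)\in\R$. By Privalov's theorem,
$\|\psi\|_{C^\alpha(\overline\D)}\le C\|\varphi\|$. Define $F$ by
\[
F(0)=0,\qquad F'=F_\rho'\,e^\psi .
\]
We call a real or complex $\varphi$ \emph{admissible} if
$\|\varphi\|<c_0\rho^{1/2}$, where $c_0=c_0(\alpha)$ is small. In that case
$|F'|\asymp m$.

\begin{lemma}\label{lem:univalent}
If $\varphi$ is admissible, then $F$ is injective on $\overline\D$, and
\begin{equation}\label{eq:gap}
|F(z)-F(\zeta)|\ge c\,m(z)\bigl(d(z)+\rho\bigr)
\qquad\text{for }z\in\D,\ \zeta\in\D\setminus U_z.
\end{equation}
\end{lemma}

\begin{proof}
We use the close-to-convexity argument of \cite{Kaplan}. The map
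$f(z)=p^{-1}\artanh(pz)$ sends $\overline\D$ injectively onto a convex set, and
$f'=1/\xi$ with $\xi=1-p^2z^2$. Since $|\xi-1|\le p^2$, we have $\Re\xi\ge\rho$
and $\Re\xi\ge(1-p^4)^{1/2}|\xi|\ge\rho^{1/2}|\xi|$. For small $c_0$ it follows
that $\Re(e^\psi\bar\xi)\ge\frac12\Re\xi$. Hence
\[
\Re(F'/f')=m\Re(e^\psi\bar\xi)\ge\rho m/2 .
\]
Let $\mathcal C$ be the preimage under $f$ of the segment $[f(z),f(\zeta)]$.
Integration along this segment gives
\[
|F(z)-F(\zeta)|\ge\frac\rho2\int_{\mathcal C}\frac m\ell\,|\mathrm dz| .
\]
This proves injectivity. If $\zeta\notin U_z$, then $\mathcal C\cap U_z$ has
length at least $\gamma\ell(z)$, so the right-hand side is at least
$c\rho m(z)$. The lower bound $c\,m(z)d(z)$ follows from Koebe's one-quarter
theorem in $B_{\gamma d(z)}(z)\subset U_z$.
\end{proof}

Thus $\Omega=F(\D)$ is a Jordan domain of class $C^{1,\alpha}$. By Koebe's
theorem, $\delta\circ F\asymp md$. Moreover
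$(\delta\circ F)/(|F'|d)\to1/2$ as $|z|\to1$.

To see the two discs, we use the automorphism
$\Phi(\omega):=(\omega+p)/(1+p\omega)$ and the weights
\[
m_\pm(z):=|(\Phi^{-1})'(\pm z)|=\frac{1-p^2}{|1\mp pz|^2}.
\]
A direct computation gives
\begin{equation}\label{eq:mpm}
m_++m_-=\frac{1+p^2|z|^2}{1+p^2}\,m,\qquad m_+m_-\le\rho\,m .
\end{equation}
In particular $m=m_++m_-$ on $\T$, so $\partial\Omega$ has bounded length.

\begin{lemma}\label{lem:limit}
As $\rho\to0$, uniformly in admissible $\varphi$,
\begin{equation}\label{eq:two-discs}
F(\pm\Phi(\omega))\longrightarrow\pm(1+\omega)
\qquad\text{in }C^1_{\rm loc}(\overline\D\setminus\{-1\}).
\end{equation}
The weight $\mu:=\rho^{-\alpha}m\,d^{\alpha-1}$ satisfies $m^2\le C\mu$,
$\int_\D\mu\le C$, and
\begin{equation}\label{eq:tight}
\lim_{r\to1^-}\limsup_{\rho\to0}
\int_{\D\setminus(\Phi(B_r)\cup(-\Phi(B_r)))}\mu=0 .
\end{equation}
\end{lemma}

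\begin{proof}
For $z=\Phi(\omega)$ we have $1-pz=(1-p^2)/(1+p\omega)$. Hence $z\to1$ and
\[
F_\rho(z)=\frac{(1+p^2)(1+p\omega)z}{1+pz}+O(\rho|\log\rho|),
\qquad
(F_\rho\circ\Phi)'(\omega)=\frac{2(1+p^2)}{(1+pz)^2}.
\]
Also $F_\rho$ is odd, and $|F-F_\rho|\le C\|\varphi\|$ by integration along
radii. This proves \eqref{eq:two-discs}. The bound $m^2\le C\mu$ follows from
\eqref{eq:weights}. In the right half of $\D$ write
$z=(1-\rho a)e^{i\rho b}$. Then $\mu\dd z$ is dominated by the finite measure
$Ca^{\alpha-1}(1+a+|b|)^{-2}\dd a\dd b$ on $\{a>0\}$, while
$\Phi^{-1}(z)\to(1-a+ib)/(1+a-ib)$ locally uniformly. The remaining assertions
follow.
\end{proof}

\section{The boundary quotient}
\label{sec:quotient}

In this section we solve the torsion problem in $\Omega=F(\D)$ and compare its
boundary quotient with the classical normal derivative. We work in the Banach
spaces $X\subset C^1(\D)$ and $Y\subset C(\D)$ with norms
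\[
\|V\|_X:=\sup_\D\frac1m\Bigl(\frac{|V|}d+|\nabla V|\Bigr),
\qquad
\|g\|_Y:=\sup_\D\frac{|g|}{m\,d^{\alpha-1}}.
\]
As sets, they do not depend on $\rho$. With $T=d(z)d(\zeta)/|z-\zeta|^2$,
define
\[
\Theta(T):=\int_0^1\frac{t^\eps\,T}{1+tT}\dd t,\qquad
\cG g(z):=c_{2,s}\int_\D\Theta(T)g(\zeta)\dd\zeta ,
\]
and
\[
\cB g(z):=\frac1\pi\int_\D\frac{d(\zeta)}{|z-\zeta|^2}\,g(\zeta)\dd\zeta
\qquad\text{for }z\in\T.
\]
The Green function \eqref{eq:boggio} of $\D$ equals
$c_{2,s}d(z)^\eps d(\zeta)^\eps\Theta(T)$. By Fubini's theorem and the next
lemma,
\begin{equation}\label{eq:G-solves}
(-\Delta)^s(d^\eps\cG g)=d^{-\eps}g
\quad\text{in }\mathcal D'(\D),\qquad g\in Y.
\end{equation}

\begin{lemma}\label{lem:green}
For $g\in Y$,
\[
\|\cG g\|_X\le C\|g\|_Y,\qquad \|\cB g/m\|\le C\rho^{-\alpha}\|g\|_Y,
\]
and $\cG g/d$ extends continuously to $\overline\D$, with boundary values
$(\pi c_{2,s}/s)\,\cB g$. If $|g|\le m^2$, then $\|\cG g\|_X\le C$. Finally,
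$\cG(m^2)\ge c\,md$.
\end{lemma}

\begin{proof}
We have $T/(s(1+T))\le\Theta(T)\le\log(1+T)$ and $0\le\Theta'(T)\le1/(1+T)$.
If $|z-\zeta|\ge d(\zeta)/4$, then $d(z)\le C|z-\zeta|$, and we use
$\Theta\le T$ and $\Theta'\le1$. Otherwise $d(z)\asymp d(\zeta)$, and we use
$\Theta\le\sqrt T$ and $\Theta'\le1/T$. In both cases
\[
\frac{\Theta(T)}{d(z)}+|\nabla_z\Theta(T)|\le C\,\mathsf k(z,\zeta),
\qquad
\mathsf k(z,\zeta):=\frac{d(\zeta)}{|z-\zeta|(|z-\zeta|+d(\zeta))}.
\]
Since $\mathsf k\,d^{\alpha-1}\le|z-\zeta|^{\alpha-2}$ and
$\mathsf k\le|z-\zeta|^{-1}$,
\[
\int_{U_z}\mathsf k\,(md^{\alpha-1}+m^2)\le Cm(z)+Cm(z)^2\ell(z)\le Cm(z).
\]
Outside $U_z$ we have $\mathsf k\le Cd(\zeta)\ell(z)^{-2}$, and
\[
\int_\D(md^\alpha+m^2d)
\le C\int_\D(\rho\,\ell^{\alpha-2}+\rho^2\ell^{-3})\le C\rho .
\]
So this region also contributes at most $Cm(z)$. This proves both upper bounds
for $\cG g$, as well as $|\cB g|\le Cm\|g\|_Y$. The functions
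$\mathsf k(z,\cdot)g$ are uniformly integrable and $\Theta(T)/T\to1/s$ as
$T\to0$, which gives the boundary values.

Let $\|g\|_Y=1$, $z,z'\in\T$ and $t=|z-z'|\le\gamma\ell(z)/4$. We split $\D$
into $B_{2t}(z)\cap\D$, the rest of $U_z$, and $\D\setminus U_z$. In the last
two regions the kernels of $\cB$ at $z$ and $z'$ differ by at most
$Ct\,d(\zeta)|z-\zeta|^{-3}$. The preceding bounds give
\[
|\cB g(z)-\cB g(z')|\le Cm(z)\bigl(t^\alpha+t/\ell(z)\bigr).
\]
Also $|m(z)-m(z')|\le Cm(z)t/\ell(z)$, and $t/\ell(z)\le(t/\rho)^\alpha$. For
$t>\gamma\ell(z)/4\ge c\rho$ we use the bound on $\sup|\cB g/m|$ instead. This
proves the H\"older estimate.

For the lower bound we may assume $\Re z\ge0$. Use
$T/(1+T)=d(z)d(\zeta)/|1-z\bar\zeta|^2$ and integrate only over
$B_{\rho/2}(p)$, where $d\asymp\rho$, $m\asymp1/\rho$ and
$|1-z\bar\zeta|\le C\ell(z)$.
\end{proof}

The next estimate shows that the conformal remainder stays small as the neck
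closes.

\begin{lemma}\label{lem:remainder}
For real admissible $\varphi$, the operator $\cR V:=d^\eps R_F(d^\eps V)$
satisfies
\[
\|\cR V\|_Y\le C\eps\rho^{-\alpha}\|V\|_X .
\]
\end{lemma}

\begin{proof}
Let $\|V\|_X=1$ and $v=d^\eps V$, so that $|v|\le md^s$ and
$|\nabla v|\le Cmd^\eps$. Fix $z\in\D$ and put $r=\gamma d(z)/2$. By
\eqref{eq:kappa}, it suffices to bound
\begin{equation}\label{eq:to-bound}
d(z)^\eps\,\PV\int_\D\frac{|H|^{1+s}-1}{|z-\zeta|^{2+2s}}\,v(\zeta)\dd\zeta
\end{equation}
by $C\mu(z)$. On the convex set $U_z$,
\[
|\log F'(\zeta)-\log F'(z)|
\le C\frac{|\zeta-z|}{\ell(z)}+C\|\varphi\|\,|\zeta-z|^\alpha\le\frac14 .
\]
Writing the difference quotient of $F$ as an average of $F'$, we obtain
\begin{equation}\label{eq:logH}
|\log H(z,\zeta)|\le C\min\{1,\rho^{-\alpha}|\zeta-z|^\alpha\}
\qquad\text{in }U_z.
\end{equation}

\smallskip\noindent\emph{Step 1: the disc $B_r(z)$.}
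We apply Cauchy's estimates to $\log H(z,\cdot)$ in $B_{2r}(z)\subset U_z$. In
\eqref{eq:H-expansion} we then have $|a(z)|\le C\rho^{-\alpha}r^{\alpha-2}$,
and the error is at most $C\rho^{-\alpha}r^{\alpha-3}|\zeta-z|^3$. In the
quadratic term, $v(\zeta)$ may be replaced by $v(\zeta)-v(z)$. The contribution
of $B_r(z)$ to \eqref{eq:to-bound} is therefore at most
\[
Cr^\eps\rho^{-\alpha}m(z)\,r^{\alpha+s-3}\int_{B_r(z)}|\zeta-z|^{1-2s}\dd\zeta
\le C\mu(z).
\]

\smallskip\noindent\emph{Step 2: the rest of $U_z$.}
Outside $B_r(z)$ we have $d(z)+d(\zeta)\le C|\zeta-z|$, and so
\begin{equation}\label{eq:outside}
d(z)^\eps|v(\zeta)|\,|\zeta-z|^{-2-2s}\le Cm(\zeta)|\zeta-z|^{-3}.
\end{equation}
By \eqref{eq:logH}, the contribution of $U_z\setminus B_r(z)$ is at most
$C\rho^{-\alpha}m(z)r^{\alpha-1}\le C\mu(z)$.

\smallskip\noindent\emph{Step 3: the complement of $U_z$.}
Here we treat the two terms of $|H|^{1+s}-1$ separately. Since
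$\ell(z)+\ell(\zeta)\le C|\zeta-z|$, inequality \eqref{eq:outside} bounds the
contribution of the term $-1$ by
\[
C\rho\,\ell(z)^{\alpha-3}\int_\D\ell^{-2-\alpha}
\le C\rho^{1-\alpha}\ell(z)^{\alpha-3}\le C\mu(z).
\]
In the other term we return to the variables $x=F(z)$ and $y=F(\zeta)$. By
\eqref{eq:gap}, $|x-y|\ge r_1:=c\,m(z)(d(z)+\rho)\ge c\,\delta(x)$. Hence
$\delta(y)\le C|x-y|$, and the contribution is at most
\[
Cm(z)^2\delta(x)^\eps\int_{\{|y-x|\ge r_1\}}\frac{\delta(y)^s\dd y}{|x-y|^{2+2s}}
\le\frac{Cm(z)^2}{r_1}\le\frac{Cm(z)}{d(z)+\rho}\le C\mu(z).\qedhere
\]
\end{proof}

We can now solve the torsion problem by a Neumann series.

\begin{proposition}\label{prop:quotient}
For real admissible $\varphi$ there is a unique $g\in Y$ such that
\begin{equation}\label{eq:g}
g+\cR\cG g=d^\eps|F'|^{2+\eps}.
\end{equation}
Set $e:=g-|F'|^2$ and
$e_0:=|F'|^2\bigl((d|F'|)^\eps-1\bigr)-\cR\cG(|F'|^2)$. Then
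\begin{equation}\label{eq:e}
\|e\|_Y+\|e_0\|_Y\le C\eps\rho^{-\alpha},\qquad
\|e-e_0\|_Y\le C\eps^2\rho^{-2\alpha}.
\end{equation}
The function $u$ given by $u\circ F=(d|F'|)^\eps\cG g$, extended by zero, is
positive in $\Omega$ and solves $(-\Delta)^su=1$ in $\mathcal D'(\Omega)$. The
quotient $u/\delta^s$ is continuous up to the boundary, and on $\T$
\begin{equation}\label{eq:Q}
\frac u{\delta^s}\circ F=\frac{\cQ(\varphi)}{2^ss\,\Gamma(s)^2},
\qquad\text{where}\quad\cQ(\varphi):=\frac{\cB g}{|F'|}.
\end{equation}
The maps $\varphi\mapsto e\in Y$ and
$\varphi\mapsto\cQ(\varphi)\in C^\alpha(\T)$ extend holomorphically to complex
admissible $\varphi$, with the same bound on $e$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:g} reads $(I+\cR\cG)e=e_0$, and the norm of $\cR\cG$ on $Y$
is at most $C\eps\rho^{-\alpha}\le1/2$. Since $dm\le C$ and $m\le C/\rho$,
\[
m^2\,\bigl|(d|F'|)^\eps-1\bigr|\le C\eps\,m^2(dm)^{\alpha-1}\le C\eps\mu .
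\]
Together with $\|\cG(|F'|^2)\|_X\le C$, this gives \eqref{eq:e}. The equation
for $u$ follows from \eqref{eq:G-solves} and Lemma~\ref{lem:conformal}.
Lemma~\ref{lem:green} gives \eqref{eq:Q} and
$\cG g\ge(c-C\eps\rho^{-\alpha})md>0$.

For complex $\varphi$, replace $|F'|$ by $me^{P\varphi}$ and $|H|^{1+s}$ by
\[
\exp\Bigl(\tfrac{1+s}2\bigl(\log H_\varphi
+\overline{\log H_{\bar\varphi}}\bigr)\Bigr),
\]
where $H_\varphi$ is the kernel associated with $\varphi$. This expression is
holomorphic in $\varphi$. Its expansion at the diagonal begins with multiples
of $(\zeta-z)^2$ and $(\bar\zeta-\bar z)^2$, and its modulus is at most
$|H_\varphi|^{1+s}+|H_{\bar\varphi}|^{1+s}$. Hence the proof of
Lemma~\ref{lem:remainder} applies unchanged. Each value $\cR V(z)$ is
holomorphic in $\varphi$ and $\cR$ is uniformly bounded, so $\cR$ is
holomorphic in operator norm. The same reasoning applies to $e_0$, and the
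Neumann series gives the assertion.
\end{proof}

Let $w\in C^1(\overline\Omega)$ be the classical torsion function of $\Omega$.
Since $-\Delta(w\circ F)=|F'|^2$, Green's formula in $\D$ gives
\begin{equation}\label{eq:Q0}
\cQ(\varphi)=\cQ_0(\varphi)+\frac{\cB e}{me^\varphi},
\qquad
\cQ_0(\varphi):=\frac{\cB(m^2e^{2P\varphi})}{me^\varphi}=2|\nabla w|\circ F .
\end{equation}

\section{The gluing argument}
\label{sec:gluing}

It remains to solve $\cQ(\varphi)=1$. We first do so up to a one-dimensional
error, and then remove the error by choosing $\rho$.

We begin with the linearization. The operator $K:=2\cB P$ acts by
$Ke^{ij\theta}=\frac2{|j|+1}e^{ij\theta}$. It therefore maps $L^2(\T)$ boundedly
into $H^1(\T)\subset C^{1/2}(\T)$. On $\T$, define
\[
K_\pm\varphi(z):=\bigl(K[\varphi\circ(\pm\Phi)]\bigr)\bigl(\Phi^{-1}(\pm z)\bigr),
\qquad
\chi_\pm:=\frac{m_\pm}m=\frac12\pm\frac{p\Re z}{1+p^2},
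\]
and set $\cL:=I-\chi_+K_+-\chi_-K_-$.

\begin{lemma}\label{lem:nonlinear}
The map $\cN(\varphi):=\cQ(\varphi)-1+\cL\varphi$ satisfies
\[
\|\cN(\varphi)\|\le C\rho^{1-3\alpha},\qquad
\|D\cN(\varphi)\|\le C\rho^{1/2-3\alpha}
\qquad\text{for }\|\varphi\|\le\tfrac12c_0\rho^{1/2}.
\]
\end{lemma}

\begin{proof}
The conformal invariance of the Poisson kernel gives $\cB(m_\pm^2)=m_\pm$ and
$2\cB(m_\pm^2P\varphi)=m_\pm K_\pm\varphi$. By \eqref{eq:mpm} and
\eqref{eq:weights},
\[
|m^2-m_+^2-m_-^2|\le C(m^2d+\rho m)\le C\rho^{1-\alpha}m\,d^{\alpha-1}.
\]
Lemma~\ref{lem:green} then yields
\[
\|\cQ_0(0)-1\|+\|D\cQ_0(0)+\cL\|\le C\rho^{1-2\alpha}.
\]
Since $\|m^2\|_Y\le C\rho^{-\alpha}$, the holomorphic map $\cQ_0$ is bounded by
$C\rho^{-2\alpha}$ on the unit ball. Its second-order Taylor remainder is thus
at most $C\rho^{-2\alpha}\|\varphi\|^2$. By \eqref{eq:e},
$\|\cQ-\cQ_0\|\le C\eps\rho^{-2\alpha}$. This proves the first bound for all
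complex admissible $\varphi$, and Cauchy's estimate gives the second.
\end{proof}

Let $C^\alpha_{\rm sym}$ be the space of real $h\in C^\alpha(\T)$ with
$h(z)=h(-z)=h(\bar z)$. It is preserved by $\cL$ and $\cQ$. The function
\[
Z(z):=\chi_+(z)\Re\Phi^{-1}(z)+\chi_-(z)\Re\Phi^{-1}(-z)
\]
represents the motion of the two discs away from each other.

\begin{lemma}\label{lem:linear}
There are linear maps
$\cT,\mathcal S:C^\alpha_{\rm sym}\to C^\alpha_{\rm sym}$ and
$\lambda:C^\alpha_{\rm sym}\to\R$ such that
\[
\cL\cT h=h-\lambda(h)Z+\mathcal Sh,\qquad
\|\cT\|\le C\rho^{-\alpha},\quad
\|\mathcal S\|\le C\rho^{1/2-\alpha},\quad
\|\lambda\|\le C .
\]
For fixed $h$, their values depend continuously on $\rho$.
\end{lemma}

\begin{proof}
Write $h\circ\Phi=\sum_{j\ge0}h_j\cos j\theta$, and set
\[
\lambda(h):=h_1,\qquad
\eta:=\sum_{j\ne1}\frac{2h_j}{j-1}\cos j\theta-h_1\cos\theta .
\]
Then $\|\eta\|_{H^1}\le C\|h\|_{L^\infty}$ and
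$K(h\circ\Phi+\eta)=\eta+\lambda(h)\cos\theta$. Put
\[
\eta_\pm(z):=\eta(\Phi^{-1}(\pm z)),\qquad
\cT h:=h+\chi_+\eta_++\chi_-\eta_- .
\]
The Lipschitz constant of $\Phi^{-1}$ is at most $2/\rho$, so composition with
it has norm at most $C\rho^{-\alpha}$ on $C^\alpha(\T)$. This bounds $\cT$.
Next,
\[
(\cT h)\circ\Phi=h\circ\Phi+\eta+\bigl[\chi_-(\eta_--\eta_+)\bigr]\circ\Phi .
\]
The last term has $L^2$ norm at most $C\rho^{1/2}\|h\|$, because
$\int_\T\chi_-^2m_+\le\int_\T m_+m_-/m\le C\rho$. Consequently
\[
\bigl\|K_+\cT h-\eta_+-\lambda(h)\Re\Phi^{-1}\bigr\|
\le C\rho^{1/2-\alpha}\|h\| .
\]
The reflected estimate holds for $K_-$. Multiplying by $\chi_\pm$ and adding,
we obtain the bound on $\mathcal S$. Continuity in $\rho$ follows from the
formulas, since $\alpha<1/2$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Under Assumption~\ref{ass} there are $\varphi\in C^\alpha_{\rm sym}$ and
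$\lambda\in\R$, continuous in $\rho$ for fixed $\eps$, such that
\[
\cQ(\varphi)=1+\lambda Z,\qquad
\|\varphi\|\le C\rho^{1-4\alpha},\qquad|\lambda|\le C\rho^{1-3\alpha}.
\]
\end{proposition}

\begin{proof}
For $\varphi=\cT h$ and $\lambda=\lambda(h)$, the equation becomes
$h=\cN(\cT h)-\mathcal Sh$. On the ball $\|h\|\le\rho^{3/4}$ the right-hand
side has Lipschitz constant at most $C\rho^{1/2-4\alpha}\le1/2$, and its norm
at $h=0$ is at most $C\rho^{1-3\alpha}$. Hence there is a unique fixed point in
this ball, and $\|h\|\le C\rho^{1-3\alpha}$.

The value of $\cQ$ depends only on the map $F$. Displaying the dependence on
$\rho$, we therefore have
$\cQ_\rho(\varphi)=\cQ_{\rho'}(\varphi+\log(m_\rho/m_{\rho'}))$ for $\rho$ near
$\rho'$. So the contraction, and with it the fixed point, depends continuously
on $\rho$.
\end{proof}

From now on $\varphi$ and $\lambda$ are given by
Proposition~\ref{prop:reduction}. The map $F$ commutes with the reflections in
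both axes and $F'(0)>0$. Hence it maps $\T_+:=\T\cap\{\Re z>0\}$ onto
$\Sigma:=\partial\Omega\cap\{x_1>0\}$, and the vertical diameter onto the neck
$J:=\Omega\cap\{x_1=0\}$. By \eqref{eq:weights}, $|J|\asymp\rho$. Let
$\nu=(\nu_1,\nu_2)$ be the outer normal to $\partial\Omega$. We next compute the
force between the two discs.

\begin{lemma}[Repulsion]\label{lem:force}
There is an absolute constant $I>0$ such that, uniformly in
$\eps\le\rho^{1-\alpha}$,
\[
\lim_{\rho\to0}\frac1\eps\int_{\T_+}(\nu_1\circ F)\,\cB e=2I .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral equals $2\int_\D e\,\mathcal H$, where
$\mathcal H:=P[\mathbf 1_{\T_+}\nu_1\circ F]$. We have $|\mathcal H|\le1$, and
\eqref{eq:two-discs} gives $\mathcal H(\Phi(\omega))\to\Re\omega$ and
$\mathcal H(-\Phi(\omega))\to0$ for $\omega\in\D$. By \eqref{eq:e},
$|e_0|\le C\eps\mu$ and $|e-e_0|\le o(\eps)\mu$. In view of \eqref{eq:tight},
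it suffices to find the limit of $e_0/(\eps|F'|^2)$ at $z=\Phi(\omega)$ for
fixed $\omega\in\D$. In the rest of the proof constants may depend on $\omega$.

Let $V:=\cG(|F'|^2)$. The quantity $T$ is invariant under automorphisms of
$\D$, and $c_{2,s}\Theta(T)$ converges to the classical Green function
$\frac1{4\pi}\log(1+T)$. Using \eqref{eq:two-discs}, $\Theta\le\log(1+T)$ and
$|\Omega|\le C$, we obtain
\[
V(-\Phi(\omega'))\longrightarrow\tfrac14(1-|\omega'|^2)
\qquad\text{for }\omega'\in\D.
\]
With $x=F(z)$, $y=F(\zeta)$ and $\varrho:=d|F'|$, the definition of $\cR$ gives
\[
\frac{\cR V(z)}{|F'(z)|^2}
=\kappa_{2,s}\,\varrho(z)^\eps\,\PV\int_\Omega
\frac{1-|H(z,\zeta)|^{-1-s}}{|x-y|^{2+2s}}\,
\varrho(\zeta)^\eps V(\zeta)\dd y .
\]
The principal value may be taken in either variable, because $s<3/2$. Since
$\|V\|_X\le C$, the function $\varrho^\eps V$ is bounded, and its gradient in
$y$ is bounded near $x$.

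Now $H(\Phi(\omega),\Phi(\omega'))$ is the kernel associated with
$F\circ\Phi$, so it tends to $1$ locally uniformly by \eqref{eq:two-discs}. As
in Step~1 of Lemma~\ref{lem:remainder}, the integral over a small fixed disc
around $x$ tends to zero. Outside that disc, $|z-\zeta|\ge c\rho$, and hence
$|z-\zeta|\ge c\,\ell(\zeta)$. As $m(z)\asymp1/\rho$, it follows that
\[
|H|^{-1}\le\frac C{m(z)m(\zeta)|z-\zeta|^2}\le C ,
\]
so the integrand is bounded there. For $\zeta=\Phi(\omega')$ it tends to zero.
For $\zeta=-\Phi(\omega')$ we have $|H|^{-1}=O(\rho^2)$. By
Lemma~\ref{lem:limit} and \eqref{eq:kappa},
\[
\frac{e_0}{\eps|F'|^2}(\Phi(\omega))\longrightarrow
\log(1-|\omega|^2)-\frac1\pi\int_{D_-}\frac{1-|y+1|^2}{|1+\omega-y|^4}\dd y .
\]
The logarithm is radial, so it is orthogonal to $\Re\omega$. The assertion
follows, with the absolutely convergent integral
\[
I=\frac1\pi\int_{D_-}(1-|y+1|^2)\int_{D_+}\frac{1-x_1}{|x-y|^4}\dd x\dd y .
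\]
Reflection across $\{x_1=1\}$ shows that the inner integral is positive.
\end{proof}

We can now balance this force against the tension of the neck.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the choice of $\rho$.}
Take $\alpha=1/16$. The vector field
\[
8\,\partial_1w\,\nabla w-\bigl(4|\nabla w|^2-8w+1\bigr)e_1
\]
is divergence free in $\Omega$, and $\partial_1w=0$ on $J$. Therefore
\begin{equation}\label{eq:balance}
\int_\Sigma\bigl(4|\nabla w|^2-1\bigr)\nu_1
=-\int_J\bigl(1+4|\nabla w|^2-8w\bigr)=:-\mathcal F .
\end{equation}
By \eqref{eq:Q0} and Proposition~\ref{prop:reduction}, on $\T$ we have
\[
4|\nabla w|^2\circ F-1=2\lambda Z-\frac{2\,\cB e}{|F'|}+O(\rho^{2-6\alpha}).
\]
In particular $|\nabla w|\le1$ on $\partial\Omega$, and hence in $\Omega$, since
$\nabla w$ is harmonic. Thus $0\le w\le C\rho$ on $J$, and
$c\rho\le\mathcal F\le C\rho$.

On $\T_+$ we have $|F'|\le Cm_+$. The substitution $z=\Phi(e^{i\theta})$ and
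dominated convergence give
\[
\int_{\T_+}Z\,(\nu_1\circ F)\,|F'|\longrightarrow
\int_0^{2\pi}\cos^2\theta\dd\theta=\pi .
\]
Inserting this and Lemma~\ref{lem:force} into \eqref{eq:balance}, we find
\[
(2\pi+o(1))\,\lambda=(4I+o(1))\,\eps-\mathcal F+o(\rho).
\]
Fix a large constant $L$. For all small $\eps$, Assumption~\ref{ass} holds for
every $\rho\in[\eps/L,L\eps]$. Moreover $\lambda>0$ at $\rho=\eps/L$ and
$\lambda<0$ at $\rho=L\eps$. By continuity, $\lambda=0$ for some $\rho$ in this
interval.

For this $\rho$ we have $\cQ(\varphi)=1$, and Proposition~\ref{prop:quotient}
gives a positive solution of \eqref{eq:main} in $\Omega_s:=F(\D)$. The neck has
length $|J|\asymp\eps$, and $\Omega_s$ converges in measure to $D_+\cup D_-$ by
Lemma~\ref{lem:limit}. In particular, it is not a disc when $\eps$ is small.

\smallskip\noindent\emph{Step 2: analyticity of the boundary.}
We use rotation invariance, in the manner of the parameter trick of
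\cite{Angenent}. For small $\eps$, the preceding results also apply with the
exponent $\alpha/2$. In $C^{\alpha/2}(\T)$ the derivative
\[
D\cQ(\varphi)=-I+D\cN(\varphi)+\chi_+K_++\chi_-K_-
\]
is an invertible operator plus a compact one. Choose a projection $\Pi$ onto
finitely many Fourier modes which is injective on its kernel. Then
$(D\cQ(\varphi),\Pi)$ is an injective Fredholm operator, and so it has a bounded
left inverse $\mathcal A$. Apply the analytic inverse function theorem to
$\mathcal A\circ(\cQ,\Pi)$. This gives a real-analytic map $\Xi$ such that
\[
\tilde\varphi=\Xi\bigl(\cQ(\tilde\varphi),\Pi\tilde\varphi\bigr)
\qquad\text{for all }\tilde\varphi\text{ near }\varphi
\text{ in }C^{\alpha/2}(\T).
\]
The map $e^{-it}F(e^{it}z)$ corresponds to
\[
\varphi_t(z):=\varphi(e^{it}z)+\log\frac{m(e^{it}z)}{m(z)}.
\]
Since $\varphi\in C^\alpha(\T)$, we have $\varphi_t\to\varphi$ in
$C^{\alpha/2}(\T)$ as $t\to0$. Equation \eqref{eq:g} is invariant under
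rotations and has a unique solution, so $\cQ(\varphi_t)=1$ for small $t$. Hence
$\varphi_t=\Xi(1,\Pi\varphi_t)$. But $\Pi\varphi_t$ is a trigonometric
polynomial in $t$. It follows that $\varphi_t$ is analytic in $t$, that is,
$\varphi$ is real-analytic on $\T$.

Thus $F$ extends holomorphically across $\T$, and $\partial\Omega_s$ is a
real-analytic Jordan curve. Finally, $u\in H^s(\R^2)$ by
Lemma~\ref{lem:energy}.
\end{proof}

\section{Radial solutions in every dimension}
\label{sec:radial}

Let $N\ge2$ and $s=1+\sigma$ with $0<\sigma<1$. Constants now depend on $N$ and
$\sigma$, and we identify radial functions with their profiles. For $0<a<b$,
set
\[
R:=b+2,\qquad B:=B_a,\qquad A:=B_R\setminus\overline{B_b},\qquad
\Omega:=A\cup B .
\]
We look for $g=-\Delta u$. It must solve an equation of order $2\sigma$, for
which the maximum principle is available, and it must be orthogonal to harmonic
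functions. For $s=2$ this is the duality approach of \cite{PayneSchaefer}.

Let $G_\Omega$ be the Green operator of $(-\Delta)^\sigma$ in $\Omega$, and let
$\tau:=G_\Omega1$. We also need a $\sigma$-harmonic function that blows up like
$\delta^{\sigma-1}$. The function $E:=E_R+E_b^*$ takes values in $[0,1]$ outside
$\overline A$. Hence $E_A:=E-\cP_AE$ vanishes outside $A$, is $\sigma$-harmonic
in $A$, and satisfies $(E-1)_+\le E_A\le E$ there. By \eqref{eq:kernel},
$f:=-(-\Delta)^\sigma(E_A+E_a)$ is positive and bounded in $\Omega$. Define
\[
W:=E_A+E_a+G_\Omega f .
\]
Then $W$ is positive and $\sigma$-harmonic in $\Omega$, it vanishes outside
$\Omega$, and $W-\delta^{\sigma-1}$ is bounded in $\Omega$. By the $C^\sigma$
estimate and uniqueness, the functions $\tau$, $W$ and $G_\Omega(\cdot,0)$
depend continuously on $(a,b)$ in $L^1(\R^N)$.

Let $h$ be a radial harmonic function with $h'(r)=r^{1-N}$, and define
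\[
\Psi_1:=\frac{\int_BW}{\int_B\tau}-\frac{\int_AW}{\int_A\tau},
\qquad
\Psi_2:=\frac{\int_AhW}{\int_AW}-\frac{\int_Ah\tau}{\int_A\tau}.
\]
A common zero of $\Psi_1$ and $\Psi_2$ will give a solution of \eqref{eq:main}.
We first determine the sign of $\Psi_1$ for extreme values of $a$.

\begin{lemma}\label{lem:psi1}
There are $0<a_0<a_1$ such that, for every $b>a$, one has $\Psi_1>0$ if $a=a_0$
and $\Psi_1<0$ if $a=a_1$.
\end{lemma}

\begin{proof}
Write $[f]_D$ for the mean of $f$ over $D$. The complement of $\Omega$ fills at
least half of every ball of radius $C(1+a)$. Evaluating the equation at a
maximum point of $\tau$, and comparing with balls contained in $\Omega$, we get
\begin{equation}\label{eq:tau}
\tau\le C(1+a)^{2\sigma},\qquad[\tau]_A\ge c,\qquad[\tau]_B\ge ca^{2\sigma}.
\end{equation}
Also $c\le[E_A]_A\le C$. In $B$ we have $W=E_a+\cP_BW$. By \eqref{eq:poisson}
and \eqref{eq:mean}, this means that $W(r)=(a^2-r^2)^{\sigma-1}\Lambda(r)$,
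where
\begin{equation}\label{eq:Lambda}
\Lambda(r)=(2a)^{1-\sigma}+\frac{2\sin\pi\sigma}\pi
\int_b^R\frac{a^2-r^2}{t^2-r^2}\,\frac{W(t)\,t}{(t^2-a^2)^\sigma}\dd t .
\end{equation}

\smallskip\noindent\emph{Step 1: small $a$.}
Formula \eqref{eq:Lambda}, used for $r<a/2$, gives $[W]_B\ge ca^{\sigma-1}$ and
$\int_{B_{6a}}W\le Ca^N[W]_B$. The function $v:=W-E_A$ satisfies $0\le v\le W$,
and it is bounded and $\sigma$-harmonic in $A$. By comparison in
$A\setminus\overline{B_t}$, we have $v\le\cP_{\R^N\setminus\overline{B_t}}v$ for
$t\in(2a,3a)$. Averaging \eqref{eq:poisson} over $t$, we obtain
\[
v(x)\le Ca^{-2\sigma}|x|^{2\sigma-N}\int_{B_{3a}}v\qquad\text{for }|x|>6a .
\]
Consequently $[W]_A\le C+Ca^{N-2\sigma}[W]_B$. Thus $[W]_A/[W]_B\to0$ as
$a\to0$, uniformly in $b$. By \eqref{eq:tau}, $\Psi_1>0$ for small $a$.

\smallskip\noindent\emph{Step 2: large $a$.}
We claim that $\Lambda(0)\le Ca^{1-\sigma}[W]_A$ for $a\ge3$. If $b\ge a+1$,
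this follows directly from \eqref{eq:Lambda}. If $b<a+1$, then
\eqref{eq:Lambda} gives $\Lambda(r)\ge c\Lambda(0)$ for $a-2<r<a-1$, and so
$W(r)\ge ca^{\sigma-1}\Lambda(0)$ for these $r$. For $x\in A$ with
$\delta(x)>1/2$, the Poisson formula in $B_{1/2}(x)$ then yields
$W(x)\ge ca^{\sigma-1}\Lambda(0)$. This proves the claim.

Since $\Lambda$ is decreasing, $[W]_B\le Ca^{\sigma-1}[W]_A$. By \eqref{eq:tau},
\[
\Psi_1\le\bigl(Ca^{-1-\sigma}-ca^{-2\sigma}\bigr)[W]_A,
\]
which is negative for large $a$.
\end{proof}

To treat a narrow gap we identify the possible limits. Let $\mathsf G(r,t)$ be
the mean over $|y|=t$ of the Green function $G_R(x,y)$ of $(-\Delta)^\sigma$,
where $|x|=r$.

\begin{lemma}\label{lem:sphere}
Let $0<a<R$, and let $\mu$ be a finite nonnegative radial measure on
$\overline{B_R}$ which is a bounded function near $\partial B_R$. If
$(-\Delta)^\sigma\mu=0$ in $B_R\setminus\partial B_a$, then $\mu$ is a multiple
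of $\mathsf G(\cdot,a)$. Moreover, $\mathsf G(r,a)/(R^2-r^2)^\sigma$ is strictly
decreasing in $r\in(a,R)$.
\end{lemma}

\begin{proof}
Let $\varsigma_t$ be the uniform probability measure on $\partial B_t$. In
$B_R$, the distribution $(-\Delta)^\sigma\mu$ is radial and supported on
$\partial B_a$. Hence it equals
$\sum_{j=0}^nc_j\partial_t^j\varsigma_t|_{t=a}$ for some $n$. The difference
between $\mu$ and the Green potential of this distribution is $\sigma$-harmonic
in $B_R$, thus smooth there. It is bounded and vanishes outside $B_R$, so it is
zero. In particular, $\mu=\sum_jc_j\partial_t^j\mathsf G(r,a)$ for $r\ne a$.

Inside $B_R$, the Green function differs from a multiple of
$|x-y|^{2\sigma-N}$ by a smooth function. Rescale the sphere by $|r-a|$ and use
dominated convergence. For $j\ge1$ and $r\to a$, this shows that
$\partial_t^j\mathsf G(r,a)$ is asymptotic to a nonzero multiple of
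\[
\int_{\R^{N-1}}\partial_r^j\bigl((r-a)^2+|y|^2\bigr)^{\sigma-N/2}\dd y
=C_j\sgn(r-a)^j|r-a|^{2\sigma-1-j}.
\]
Here $C_1<0$ and $C_{j+1}=(2\sigma-1-j)C_j\ne0$. Also
$\mathsf G(r,a)=o(|r-a|^{2\sigma-2})$. Suppose $c_n\ne0$. If $n\ge2$, then
$\mu$ is not finite. If $n=1$, then $\mu$ changes sign. Hence $n=0$.

For the last assertion we differentiate \eqref{eq:boggio} in $R$. When $|x|=r$
and $|y|=a$,
\[
\partial_R\log T=\frac{2(R^4-r^2a^2)}{R(R^2-r^2)(R^2-a^2)},\qquad
|x-y|^2(1+T)=R^2-2x\cdot y+\frac{r^2a^2}{R^2}.
\]
Averaging in $y$ by means of \eqref{eq:mean} gives
\[
\partial_R\mathsf G(r,a)
=2c_{N,\sigma}(R^2-r^2)^{\sigma-1}(R^2-a^2)^{\sigma-1}R^{3-N-2\sigma}.
\]
Integrate from $r$ to $R$ and substitute $t^2=r^2+\theta(R^2-r^2)$. Then
\[
\frac{\mathsf G(r,a)}{(R^2-r^2)^\sigma}
=c_{N,\sigma}\int_0^1\theta^{\sigma-1}(t^2-a^2)^{\sigma-1}t^{2-N-2\sigma}\dd\theta .
\]
For fixed $\theta<1$, the variable $t$ increases with $r$, and the integrand
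decreases.
\end{proof}

\begin{lemma}\label{lem:psi2}
There are $0<t_0<t_1$ such that, for every $a\in[a_0,a_1]$, one has $\Psi_2<0$
if $b-a=t_0$ and $\Psi_2>0$ if $b-a=t_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a narrow gap.}
Suppose that $\Psi_2\ge0$ along a sequence with $a_j\to a\in[a_0,a_1]$ and
$b_j-a_j\to0$. Since $W_j(t)\ge c(t-b_j)^{\sigma-1}-1$ on $(b_j,R_j)$, formula
\eqref{eq:Lambda} and Fatou's lemma give $\|W_j\|_{L^1}\to\infty$. Comparing
$W_j-E_{R_j}$ with $\cP_{\R^N\setminus\overline{B_t}}W_j$ and averaging over
$t\in(a+\frac14,a+\frac12)$, we obtain
\[
W_j\le E_{R_j}+C\|W_j\|_{L^1}\qquad\text{for }|x|>a+1 .
\]
Hence a subsequence of $W_j/\|W_j\|_{L^1}$ converges weakly to a probability
measure to which Lemma~\ref{lem:sphere} applies, with $R=a+2$. The limit is
$c_1\mathsf G(\cdot,a)$, with $c_1>0$.

We may also assume that $\tau_j\rightharpoonup\tau_*$ weakly-$*$ in
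$L^\infty$. Let $\tau_R=c_2(R^2-r^2)_+^\sigma$ be the torsion function of
$B_R$. Then $\tau_*>0$ on $(a,R)$, and Lemma~\ref{lem:sphere} applies to
$\tau_R-\tau_*\ge0$. Thus $\tau_*=\tau_R-c_3\mathsf G(\cdot,a)$, and
$\tau_*/\mathsf G(\cdot,a)$ is strictly increasing on $(a,R)$. Since $h$ is
strictly increasing too, Chebyshev's integral inequality shows that $\Psi_2$
has a negative limit. This is a contradiction.

\smallskip\noindent\emph{Step 2: a wide gap.}
Let $b\to\infty$, with $a\in[a_0,a_1]$. The interaction term $f$ is
$O(b^{-1-2\sigma})$. By \eqref{eq:tau}, $W=E_A+o(1/b)$ uniformly in $A$. In the
same way $\tau=\tau_A+o(1/b)$ in $A$, where $\tau_A$ is the torsion function of
$A$. So we may disregard $B$.

Put $r_0:=b+1$ and $r=r_0+x$. For radial $v$ supported in $\overline A$, set
$\tilde v(x):=(r/r_0)^{(N-1)/2}v(r)$. We claim that in $(-1,1)$
\begin{equation}\label{eq:one-d}
\bigl((-\Delta)^\sigma v\bigr)^{\sim}
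=(-\partial_x^2)^\sigma\tilde v+\int_{-1}^1\mathsf e(\cdot,y)\tilde v(y)\dd y,
\qquad
|\mathsf e(x,y)|\le\frac{Cb^{-1-\sigma}}{|x-y|^\sigma}.
\end{equation}
Indeed, let $t=r_0+y$. Integrating \eqref{eq:kernel} over directions
$\omega\in\mathbb S^{N-1}$, with $\xi=\sqrt{rt}\,|e_1-\omega|$, gives the kernel
\[
\kappa_{N,\sigma}|\mathbb S^{N-2}|\int_0^{2\sqrt{rt}}
\Bigl(1-\frac{\xi^2}{4rt}\Bigr)^{\frac{N-3}2}
\frac{\xi^{N-2}\dd\xi}{(|x-y|^2+\xi^2)^{N/2+\sigma}} .
\]
Dropping the first factor of the integrand and integrating up to infinity gives
$\kappa_{1,\sigma}|x-y|^{-1-2\sigma}$. Let $\mathsf e$ be the difference. The
range $\xi>b$ contributes $O(b^{-1-2\sigma})$. For $\xi<b$ the first factor is
$1+O((\xi/b)^{1+\sigma})$. This gives the bound on $\mathsf e$. For test
functions, the identity holds when $-1/2<\sigma<0$ and extends to $\sigma<1$ by
analytic continuation. By duality it holds for all integrable $v$.

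Set $\beta:=(N-1)/(2r_0)$, so that $(r/r_0)^{(N-1)/2}=1+\beta x+O(b^{-2})$.
Subtract from $\tilde E_A$ the combination of $(1\pm x)(1-x^2)^{\sigma-1}$ that
has the same singular parts. The difference is bounded. By \eqref{eq:one-d} and
\eqref{eq:dyda} we obtain, up to errors $o(1/b)$ in $L^1(-1,1)$,
\[
\tilde E_A=2^{1-\sigma}(1-x^2)^{\sigma-1}(1+\beta x),\qquad
\tilde\tau_A=\frac{(1-x^2)^\sigma}{\Gamma(2\sigma+1)}
\Bigl(1+\frac{\beta x}{2\sigma+1}\Bigr).
\]
To the same order, $v\,r^{N-1}\dd r$ is proportional to
$(1+\beta x)\tilde v\dd x$. After an increasing affine change, which preserves
the sign of $\Psi_2$, we have $h=x-\beta x^2+O(b^{-2})$. The mean of $x^2$ with
respect to the weight $(1-x^2)^\vartheta$ is $1/(2\vartheta+3)$. Therefore
\[
\Psi_2=\frac\beta{2\sigma+1}-\frac\beta{(2\sigma+1)(2\sigma+3)}+o(1/b),
\]
which is positive for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
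For $k\ge0$, replace $\tau$ by $\tau^k:=\tau+kG_\Omega(\cdot,0)$ in the
definition of $\Psi_1$ and $\Psi_2$. If $k$ is small, the strict inequalities
of Lemmas~\ref{lem:psi1} and~\ref{lem:psi2} persist on the sides of the
rectangle $\{a_0\le a\le a_1,\ t_0\le b-a\le t_1\}$. By the Poincar\'e--Miranda
theorem, $\Psi_1=\Psi_2=0$ at some point of the rectangle. Hence there is
$c_*>0$ such that $g:=\tau^k-c_*W$ satisfies
\[
\int_Bg=\int_Ag=\int_Ahg=0 .
\]
The Newtonian potential of $g$ is
\[
u(r)=-\frac1{|\mathbb S^{N-1}|}\int_\Omega h(\max\{r,|y|\})\,g(y)\dd y .
\]
By the three identities, it vanishes for $a\le r\le b$ and for $r\ge R$. It is
of class $C^1$ away from the origin, and
\[
(-\Delta)^su=(-\Delta)^\sigma g=1+k\delta_0\qquad\text{in }\mathcal D'(\Omega).
\]
Near $\partial\Omega$ we have $\Delta u=c_*\delta^{\sigma-1}+O(1)$. Two
integrations in $r$ show that $u/\delta^s\to c_*/(\sigma s)$ on each of the
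three spheres. When $k=0$, Lemma~\ref{lem:energy} gives $u\in H^s(\R^N)$.
\end{proof}

\section{The integer case}
\label{sec:integer}

We follow Weinberger's scheme \cite{Weinberger}, as Bennett \cite{Bennett} did
for $s=2$. In the plane, complex derivatives provide a suitable auxiliary
function in every order.

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
By elliptic regularity, $u\in C^\infty(\overline\Omega)$, and all derivatives
of order less than $s$ vanish on $\partial\Omega$. With $\partial=\partial_z$
and $\bar\partial=\partial_{\bar z}$, define the real function
\[
\mathsf P:=\sum_{j,k=0}^s(-1)^{s+j+k}\,
\partial^j\bar\partial^ku\;\partial^{s-j}\bar\partial^{s-k}u .
\]
Applying $\partial$ makes the sum over $j$ telescope, and applying
$\bar\partial$ does the same for $k$. Since $\Delta^{s+1}u=0$,
\begin{equation}\label{eq:P}
\partial\bar\partial\,\mathsf P
=2|\partial^{s+1}u|^2+2(-1)^su\,\partial^{s+1}\bar\partial^{s+1}u
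=2|\partial^{s+1}u|^2\ge0 .
\end{equation}
On $\partial\Omega$, only the terms with $j+k=s$ survive. For these,
$\partial^j\bar\partial^ku=s!\,q\,(\partial\delta)^j(\bar\partial\delta)^k$, and
$|\partial\delta|=1/2$. Hence
\[
\mathsf P=(s+1)4^{-s}(s!\,q)^2\qquad\text{on }\partial\Omega .
\]

Next we integrate each term of $\mathsf P$ by parts. Every boundary term
involves $2s-1$ derivatives in total, so one of its two factors vanishes. Thus
\[
\int_\Omega\mathsf P=(s+1)^24^{-s}\int_\Omega u(-\Delta)^su
=(s+1)^24^{-s}\int_\Omega u .
\]
The Pohozaev identity for $(-\Delta)^su=1$ (see \cite{RosOtonSerraHigher})
reads
\[
(N+2s)\int_\Omega u
=\Gamma(1+s)^2\int_{\partial\Omega}\Bigl(\frac u{\delta^s}\Bigr)^2x\cdot\nu .
\]
For $N=2$ it gives $(s+1)\int_\Omega u=(s!\,q)^2|\Omega|$. So the mean of the
subharmonic function $\mathsf P$ equals its constant boundary value, and
$\mathsf P$ is constant. By \eqref{eq:P},
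$\partial^{s+1}u=\bar\partial^{s+1}u=0$ in $\Omega$.

It follows that $u=U(z,\bar z)$ in $\Omega$, where $U\in\mathbb C[z,\zeta]$ has
degree at most $s$ in each variable. The coefficient of $z^s\zeta^s$ is nonzero,
because $(-\Delta)^su=1$. The polynomial $U$ vanishes to order at least $s$ at
$(z,\bar z)$ for every $z\in\partial\Omega$. All but finitely many of these
points are smooth points of the reduced curve $\{U=0\}$ and are not zeros of
any factor depending on one variable only. Hence $U$ is divisible by $U_1^s$
for some irreducible $U_1$ that depends on both variables. Comparing degrees,
\[
U=c_0\,(z\zeta+c_1z+c_2\zeta+c_3)^s,\qquad c_0\ne0 .
\]
Therefore $|z|^2+\Re(c_1z+c_2\bar z+c_3)=0$ on $\partial\Omega$. The boundary
lies on a circle, and $\Omega$ is a disc.
\end{proof}

\end{document}
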